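\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notations}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathrm{II}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[On homaloidal quartics]{On homaloidal polynomial functions of degree 4
and Clifford quartic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaput and Sabatino determined the irreducible cubic forms whose multiplicative
Legendre transform is a polynomial. We treat the next degree: a quartic form in
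$n>56$ variables, $n\neq64$, has this property if and only if it is a Clifford
quartic form. The quartic invariant of $E_7$ shows that $56$ cannot be lowered.
The case $n=64$ is left open. We also give an example in ten variables which is
neither Clifford nor prehomogeneous, and we show that the theorem of Chaput and
Sabatino holds as soon as the Hessian of the cubic has no zeros off the cubic.
\end{abstract}
\maketitle

Consider a homogeneous polynomial $f$ of degree $d$ on a complex vector space
$V$ of dimension $n$. We write $f'(x)\in V^*$ and $f''(x):V\to V^*$ for its
first two differentials. If the Hessian determinant of $\ln f$ is not
identically zero, the rule $f_*(f'(x)/f(x))=1/f(x)$ defines locally a function
$f_*$ on $V^*$, homogeneous of degree $d$. This is the \emph{multiplicative
Legendre transform} of $f$. By \cite[Proposition 3.5]{ekp} one has $f_{**}=f$,
and the maps $f'/f$ and $f_*'/f_*$ are inverse to each other.

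\begin{definition}
As in \cite{dol,cs}, we say that $f$ is \emph{EKP-homaloidal} when $f_*$ is a
polynomial. In that case
\begin{equation}\label{eq:basic}
 f_*(f'(x))=f(x)^{d-1},\qquad f_*'(f'(x))=f(x)^{d-2}\,x .
\end{equation}
\end{definition}

\begin{definition}
A \emph{Clifford quartic form} is a nonzero polynomial
$\sum_{i=1}^m\langle S_ix,x\rangle^2$, where the $S_i:V\to V^*$ are symmetric
isomorphisms such that $S_i^{-1}S_j+S_j^{-1}S_i=0$ for $i\ne j$.
\end{definition}

The operators $\sqrt{-1}\,S_m^{-1}S_i$, $i<m$, are anticommuting involutions.
They generate a finite subgroup of the orthogonal group of $S_m$, so they are
real in some orthonormal basis. Hence these forms are the complexifications of
those of Kogiso and Sato \cite{ks}, who proved that they are EKP-homaloidal.
The product $q_1q_2$ of two nondegenerate quadratic forms in independent
variables is an example, since $4q_1q_2=(q_1+q_2)^2-(q_1-q_2)^2$.

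\begin{notation}
We work with affine cones. For an EKP-homaloidal quartic $f$ we put $g=f_*$ and
\[
 X=\{f=0\},\quad X_*=\{g=0\},\quad Y=\overline{f'(X)},\quad
 Z=\overline{g'(X_*)} .
\]
By \eqref{eq:basic}, $g'$ vanishes on $Y$ and $f'$ vanishes on $Z$. For
$z\in V$ and $y\in V^*$ we denote by $c_z$ and $c_y$ the cubic forms
$\partial_zf$ and $\partial_yg$. The symbol $\perp$ denotes annihilators, and
symmetric maps are identified with bilinear forms.
\end{notation}

\begin{theorem}\label{thm:main}
Assume $n>56$ and $n\ne64$. Then every EKP-homaloidal polynomial function of
degree four in $n$ variables is a Clifford quartic form.
\end{theorem}

\begin{remark}
Etingof, Kazhdan and Polishchuk asked whether all EKP-homaloidal polynomials
come from prehomogeneous vector spaces \cite[Section 3.4]{ekp}. In degree three
they do. By \cite[Theorem 3.10]{ekp}, whose proof was completed by Chaput and
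Sabatino \cite{cs} (see also \cite{pr}), an EKP-homaloidal cubic in $r+1$
variables is linearly equivalent to one of the following:
\begin{itemize}
\item $x_0^3$, with $r=0$, or $x_0(x_1^2+\dots+x_r^2)$, with $r\ge1$;
\item a \emph{Severi cubic}, that is, the equation of the secant variety of a
Severi variety. Here $r=3a+2$ with $a\in\{1,2,4,8\}$, and the singular locus is
a cone of dimension $2a+1$.
\end{itemize}
Each of these is equivalent to its own transform. Wei \cite[Theorem 11.1]{wei}
has settled the case of irreducible complete hyperbolic polynomials of any
degree. In degree four the answer is negative, because most Clifford quartic
forms are not prehomogeneous \cite{ks}; the first such forms appear in
\cite[Chapter XVI]{fk}. Theorem \ref{thm:main} says that in its range there are
no other quartics at all.

Our proof finds an EKP-homaloidal cubic on each general fibre of the Gauss map
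of $X$, so that the list above applies. Two later steps are modelled on the
theory of isoparametric hypersurfaces. Lemma \ref{lem:div} plays the role of the
restrictions on multiplicities of Abresch and Stolz \cite{abr,sto}. The idea of
showing, through rank estimates, that a second fundamental form is a regular
sequence, and of then using its syzygies, comes from Cecil, Chi and Jensen
\cite{ccj} and Chi \cite{chi2}. Their results depend on a Euclidean metric,
which we do not have, and we do not use them.
\end{remark}

We do not classify the quartics with $n\le56$ or $n=64$. The next statement
shows that the bound $56$ is needed. It also shows that a complete list would
include a quartic for each isoparametric family with four principal curvatures;
the classification of these families was finished only in \cite{chi4}.

\begin{proposition}\label{prop:ex}
\begin{itemize}
\item[(i)] The quartic invariant of $E_7$ on $\C^{56}$ is EKP-homaloidal and is
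not a Clifford quartic form.
\item[(ii)] If $F\ne|x|^4$ is a real quartic form with $|\nabla F|^2=16|x|^6$,
for instance a Cartan--M\"unzner polynomial, then $|x|^4-F$ is EKP-homaloidal.
\item[(iii)] The sum of the squares of the five $4\times4$ Pfaffians of a skew
$5\times5$ matrix is an irreducible EKP-homaloidal quartic. It is neither a
Clifford quartic form nor a relative invariant of a prehomogeneous vector space.
\end{itemize}
\end{proposition}

Finally, in degree three the birationality of the polar map need not be
assumed. Kim \cite{kim} classified the cubics whose Hessian matrix gives a
matrix factorization of $f$, and asked whether a factorization of some power of
$f$ is enough for prehomogeneity. The following answers this for irreducible
cubics.

\begin{theorem}\label{thm:cubic}
Let $f$ be an irreducible cubic form such that $\det f''(x)\ne0$ whenever
$f(x)\ne0$. Then $f$ is EKP-homaloidal, and hence a Severi cubic.
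\end{theorem}

The proof of Theorem \ref{thm:main} is divided into a series of lemmas. Up to
and including Lemma \ref{lem:squares}, $f$ is an \emph{irreducible}
EKP-homaloidal quartic. Then $g$ is irreducible too, because a factor of $g$ of
degree $e$ pulls back under $f'$ to a power of $f$ of degree $3e$. So all
statements about $f$ hold for $g$ as well, and $Y$, $Z$ are the cones over the
dual varieties of $X$, $X_*$. Differentiating \eqref{eq:basic} gives
\begin{equation}\label{eq:hess}
 f''(x)^{-1}=\frac{g''(f'(x))}{f(x)^2}-\frac{2\,x\otimes x}{3f(x)},
 \qquad\text{hence}\quad \det f''=\mathrm{const}\cdot f^{n/2}.
\end{equation}

We will restrict \eqref{eq:hess} to lines. Let $A(\e)$ be an $n\times n$ matrix
of power series with $A(\e)^{-1}=\e^{-2}A_2+O(\e^{-1})$. Its elementary divisors
are among $1,\e,\e^2$, and the Smith normal form shows that
\begin{equation}\label{eq:smith}
\begin{gathered}
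 \rk A(0)-\rk A_2=n-\operatorname{ord}\det A,\\
 \operatorname{im}A_2=\{u : A(\e)(u+\e u_1)=O(\e^2)\text{ for some }u_1\}.
\end{gathered}
\end{equation}

Let $z\ne0$ be a singular point of $X$, so that
$f(z+v)=\frac12f''(z)(v,v)+c_z(v)+f(v)$. We set
\begin{gather*}
 K_z=\operatorname{im}f''(z)\subset V^*,\qquad N_z=\ker f''(z)=K_z^\perp,\\
 T_z=\{t\in N_z : c_z(u+t)=c_z(u)\text{ for all }u\in N_z\},\qquad
 L_z=T_z^\perp\supset K_z .
\end{gather*}
Thus $c_z$ induces a cubic form $\bar c_z$ on $N_z/T_z=(L_z/K_z)^*$. If $z(s)$
is a curve of singular points through $z$ along which $\dim K_{z(s)}$ is
constant, then
\begin{equation}\label{eq:tangent}
 \dot z\in T_z .
\end{equation}
Indeed $f''(z)\dot z=0$, and the derivative $c_z''(\dot z)$ of $f''(z(s))$
vanishes on $N_z\times N_z$. In particular $z\in T_z$. The same notation is used
for singular points of $X_*$.

\begin{definition}
The space $K_z$ carries the nondegenerate quadratic form
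$|f''(z)x|_z^2=f''(z)(x,x)$. A point $y\in K_z$ is \emph{adjacent} to $z$ if
$|y|_z^2\ne0$.
\end{definition}

\begin{lemma}\label{lem:adj}
Let $y=f''(z)x$ be adjacent to a singular point $z$ of $X$. Put
$\beta=\frac12|y|_z^2$ and $H=c_z''(x)$.
\begin{itemize}
\item[(i)] The point $y$ is singular on $X_*$, $z$ is adjacent to $y$, and
$|y|_z^2\,|z|_y^2=4$. Moreover $\dim K_y=\dim K_z$, and $K_y$ is the radical of
$H|_{N_z}$.
\item[(ii)] The map $H$ induces an isomorphism $N_z/T_z\to N_y/T_y$, and
$c_y(Hu)=-\beta^2c_z(u)$ for $u\in N_z$. Moreover
$L_y=\{u\in N_z: H(u,T_z)=0\}$.
\item[(iii)] Let $\kappa\in K_z$ and let $u\in N_z$ satisfy $c_z(u)=-\beta$.
Then $Y$ contains a curve $y(\e)$ with $y(0)=y$ and
\[
 \dot y(0)\equiv c_z'(u)+\kappa,\qquad \ddot y(0)\equiv 2Hu \pmod{\C y}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) At $p=z+\e x$ we have $f(p)=\beta\e^2+O(\e^3)$ and
$f'(p)=\e y+\e^2c_z'(x)+O(\e^3)$. Substituting in \eqref{eq:basic} gives
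$g'(y)=0$ and $g''(y)c_z'(x)=\beta^2z$. As $\langle c_z'(x),z\rangle=2\beta$, we
get $z\in K_y$ and $|z|_y^2=2/\beta$. Now apply \eqref{eq:smith} to
$f''(p)=f''(z)+\e H+O(\e^2)$. By \eqref{eq:hess} its determinant has order $n$,
and $\beta^2A_2=g''(y)-\frac{2\beta}3\,z\otimes z$. Since
$\frac{2\beta}{3}|z|_y^2\ne1$, the image of $A_2$ is $K_y$. This gives the last
two assertions.

(ii) By (i), $K_z\subset N_y$ and $H$ induces an isomorphism
$N_z/K_y\to N_y/K_z$. We claim that
\begin{equation}\label{eq:cubics}
 c_y(Hu+\kappa)=-\beta^2c_z(u)\qquad(u\in N_z,\ \kappa\in K_z).
\end{equation}
It follows that $K_y\subset T_z$ and $T_y=HT_z+K_z$, which proves (ii).

Put $\Phi=\ln f$ and $\Psi=\ln g$. Differentiating
$\Psi'\circ\Phi'=\mathrm{id}$ twice, we obtain
\begin{equation}\label{eq:third}
 \Psi'''(\Phi'(p))\big((\Phi''(p)v)^3\big)=-\Phi'''(p)(v^3).
\end{equation}
Take $v=u+\e u_1$ with $f''(z)u_1=\kappa$. Then $f'(p)v=O(\e^2)$ and
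$f''(p)v=\e(Hu+\kappa)+O(\e^2)$. So the right hand side of \eqref{eq:third} is
$-6c_z(u)/(\beta\e^2)+O(\e^{-1})$. By homogeneity the left hand side is
$\Psi'''(\tilde y)(\tilde w^3)$, where
\[
 \tilde y=\beta\e\,\Phi'(p)=y+O(\e),\qquad
 \tilde w=\beta\e\,\Phi''(p)v=w+O(\e),
\]
and $w\in Hu+\kappa+\C y\subset N_y$. By \eqref{eq:basic},
$g(\tilde y)=\beta^3\e^2+O(\e^3)$ and $g'(\tilde y)=\beta^2\e z+O(\e^2)$. Hence
$g'(\tilde y)\tilde w=O(\e^2)$, and also $g''(\tilde y)\tilde w=O(\e)$. The left
hand side is therefore $6c_y(w)/(\beta^3\e^2)+O(\e^{-1})$. Since $y\in T_y$,
this proves \eqref{eq:cubics}.

(iii) With $u_1$ as above, let now $p=z+\e^2u+\e^3(sx+\e u_1)$. Then
$f(p)=\e^6(\beta s^2-\beta+O(\e))$, so $f(p)=0$ for an analytic function
$s=s(\e)$ with $s(0)=1$. The required curve is
\[
 \e^{-3}f'(p)=s\,y+\e\,(c_z'(u)+\kappa)+\e^2Hu+O(\e^3).\qedhere
\]
\end{proof}

Let $k$ be the maximal rank of $g''$ on $Y$, and define $r$ by
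\[
 n=4k+2r .
\]

\begin{lemma}\label{lem:gauss}
\begin{itemize}
\item[(i)] At a smooth point $l$ of $X$ we have $\rk f''(l)=n/2+\rk g''(f'(l))$.
\item[(ii)] For general $y\in Y$, the tangent space of $Y$ is $T_y$, and
$\dim L_y/K_y=r+1$. There is an EKP-homaloidal cubic $h_y$ on $L_y/K_y$, with
transform $\bar c_y$, such that
\begin{equation}\label{eq:h}
 f'(l)=h_y(l)\,y\qquad(l\in L_y).
\end{equation}
\item[(iii)] The maximal rank of $f''$ on $Z$ is also $k$.
\item[(iv)] If $k=0$ then $n\le52$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:hess} and \eqref{eq:smith} on a line transverse to $X$
at $l$.

(ii) The kernel of $f''(l)$ is tangent to $X$, so $\dim Y=n/2+k-1$ by (i). Let
$T$ be the tangent space of $Y$ at a general point $y$, and let $L=T^\perp$. By
\eqref{eq:tangent} we have $T\subset T_y$. Hence $K_y\subset L$,
$\dim L/K_y=r+1$, and $c_y$ induces a cubic $c$ on $N_y/T=(L/K_y)^*$. By
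reflexivity, $f'(l)=h(l)y$ on $L$ for a nonzero cubic $h$.

Take $l\in L$ and $v\in V$ with $h(l)=y(v)=1$, and put $w=f''(l)v$. Then
$w|_L=h'(l)$. We have $f(l+\e v)=\e+O(\e^2)$ and $f'(l+\e v)=y+\e w+O(\e^2)$, so
\eqref{eq:basic} gives
\[
 w\in N_y,\qquad c_y'(w)\equiv l \pmod{K_y},\qquad c_y(w)=1 .
\]
The first relation shows that $h$ descends to $L/K_y$. By homogeneity the other
two read $c'(h'(l))=h(l)\,l$ and $c(h'(l))=h(l)^2$. So $h$ is EKP-homaloidal
with transform $c$. In particular $c$ is not a cone, that is, $T=T_y$.

(iii) A general $z\in Z$ has $\bar c_z\ne0$, by (ii) applied to $g$. By Lemma
\ref{lem:adj} the points adjacent to it lie on $Y$, whence $\dim K_z\le k$. The
opposite inequality follows by symmetry.

(iv) If $k=0$ then $N_y=V^*$, and $c_y'(y_1)=g''(y_1)y=0$ for all $y_1\in Y$.
If $\bar c_y$ were reducible, the singular locus of $c_y$ would lie in a union
of two hyperplanes. Then $Y$ would lie in a hyperplane and $X$ would be a cone.
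So $\bar c_y$ is a Severi cubic and $n=2r\le52$.
\end{proof}

We assume $k\ge1$ from now on. Let $Y^\circ\subset Y$ be the dense open set on
which $\dim K_y=k$ and $\dim N_y/T_y=r+1$, and define $Z^\circ$ in the same way.
The spaces $K_y,L_y,T_y,N_y$ form vector bundles on $Y^\circ$. By continuity,
\eqref{eq:h} and the identities \eqref{eq:basic} between $h_y$ and $\bar c_y$,
in both directions, hold on all of $Y^\circ$. In particular
$h_y(\bar c_y')=\bar c_y^{\,2}\ne0$.

By Lemma \ref{lem:adj}, a point adjacent to a point of $Z^\circ$ lies in
$Y^\circ$, and conversely. The set $\mathcal P\subset Z^\circ\times Y^\circ$ of
adjacent pairs is thus open in a vector bundle over $Z^\circ$, and also in one
over $Y^\circ$. So both members of a general pair are general.

Differentiating \eqref{eq:h} along $L_y$ gives
\begin{equation}\label{eq:dh}
 f''(l)\,l_1=\big(h_y'(l)\,l_1\big)\,y\qquad(l,l_1\in L_y).
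\end{equation}
Hence $f''(l)$ induces a symmetric map $B(l):y^\perp/L_y\to T_y/\C y$. If $y(s)$
is a curve in $Y^\circ$ and $l(s)\in L_{y(s)}$, then \eqref{eq:h} also gives
\begin{equation}\label{eq:B}
 B(l)\,\dot l=h_y(l)\,\dot y .
\end{equation}

\begin{lemma}\label{lem:lag}
Let $(z,y)\in\mathcal P$, and let $H$ be as in Lemma \ref{lem:adj}. Then
\begin{equation}\label{eq:flag}
 K_y\subset L_y\subset T_z\subset N_z\subset V,
\end{equation}
and $H$ induces a nondegenerate form on the $(2k-2)$-dimensional space
$M=T_z/L_y$. If $l\in L_y$ and $h_y(l)\ne0$, then $B(l)$ is invertible and
$\Lambda=B(l)^{-1}(K_z/\C y)$ is an isotropic subspace of $M$ of dimension
$k-1$.
\end{lemma}

\begin{proof}
The vectors $c_z'(u)+\kappa$ of Lemma \ref{lem:adj}(iii) span $L_z$. By
\eqref{eq:tangent} we get $L_z\subset T_y$, that is, $L_y\subset T_z$. Lemma
\ref{lem:adj}(ii) then says that $L_y$ is the radical of $H|_{T_z}$. Moreover
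$\dim M=n-2(k+r+1)=2k-2$.

If $h_y(l)\ne0$, the kernel of $f''(l)$ has dimension $n/2-k=\dim L_y-1$ by
Lemma \ref{lem:gauss}(i). By \eqref{eq:dh} it is a hyperplane of $L_y$, and
$f''(l)^{-1}(\C y)=L_y$. So $B(l)$ is invertible.

Take $\kappa=f''(z)v\in K_z$ and $y(s)=y+s\kappa$, and extend $l$ to
$l(s)\in L_{y(s)}\subset T_z$. By \eqref{eq:B}, $\Lambda$ consists of the
classes of the vectors $\dot l$ so obtained, hence $\Lambda\subset M$. Put
$H_1=c_z''(v)$. As linear forms on $T_z$ we have $(H+sH_1)l(s)=0$, and therefore
\[
 (H+sH_1)\dot l(s)+H_1l(s)=0 .
\]
Evaluating on $l(s)$ gives $H_1(l(s),l(s))=0$, so $H_1(l,\dot l)=0$. Evaluating
on $\dot l$ at $s=0$ now gives $H(\dot l,\dot l)=0$.
\end{proof}

Lemma \ref{lem:lag} holds for every adjacent pair, not only for general ones.
We can therefore apply it in compact families and use complex $K$-theory.

\begin{lemma}\label{lem:div}
The integer $2n$ is divisible by $2^{\lfloor (k-1)/2\rfloor}$.
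\end{lemma}

\begin{proof}
Fix $z_0\in Z^\circ$. Let $y$ run over the unit sphere in the real span of an
orthonormal basis of $K_{z_0}$. The spaces attached to $y$ and $-y$ coincide, so
they form bundles on $\R\mathbb P^{k-1}$. Let $\eta$ be the line bundle $\C y$.
We write $[E]$ for the class of $E-\rk E$ in $K(\R\mathbb P^{k-1})$. By
\cite[Theorem 7.3]{ada}, $\sigma=[\eta]$ has order
$2^{\lfloor (k-1)/2\rfloor}$.

Consider first the pairs $(z_0,y)$, with $x$ chosen linearly in $y$. Then $H$ is
an odd function of $y$. By Lemma \ref{lem:adj}(ii), $N_y/T_y$ and its dual
$L_y/K_y$ are isomorphic to $\eta^{\oplus(r+1)}$. Fix $u\in N_{z_0}$ with
$c_{z_0}(u)\neq0$, and put $w=Hu\in N_y$ and $l=c_y'(w)\in L_y$. Then
$h_y(l)=c_y(w)^2\ne0$, and $B(l)$ is even in $y$. By Lemma \ref{lem:lag},
$\Lambda\simeq K_{z_0}/\eta$ and $M/\Lambda\simeq\Lambda^*\otimes\eta$. Hence
$[M]=-\sigma+k\sigma$. Since $T_{z_0}$ is a trivial bundle, \eqref{eq:flag}
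yields
\begin{equation}\label{eq:K}
 [K_y]=-(r+k)\,\sigma .
\end{equation}

Next we let $z$ move. The bundle $K_y$ has a nondegenerate quadratic form, so it
is the complexification of a real bundle on which this form is positive
definite. The tensor product of this real bundle with the real Hopf bundle has
rank $k>\dim\R\mathbb P^{k-1}$, hence a nowhere vanishing section. In other
words there is an odd continuous function $z=z(y)$ with $(z,y)\in\mathcal P$.

Choose $x$ and $\xi$, continuous and odd in $y$, with $f''(z)x=y$ and
$g''(y)\xi=z$. The maps $c_z''(x)$ and $c_y''(\xi)$ are even. Consequently
$N_z/T_z\simeq N_y/T_y$, and the new bundle $M=T_z/L_y$ has a nondegenerate
quadratic form. Lemma \ref{lem:lag}, with the same $l$, gives
$\Lambda\simeq K_z/\eta$ and $M/\Lambda\simeq\Lambda^*$. As $K_z$ and $\eta$ are
self-dual, $[M]=2[K_z]-2\sigma$.

Now exchange $f$ and $g$. The place of $M$ is taken by
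$T_y/L_z=M^*\simeq M$. The place of $l$ is taken by
$c_z'(c_y''(\xi)w)\in L_z$, which is odd in $y$ and is not a zero of $h_z$. We
obtain $[M]=2[K_y]-2\sigma$, and so $2[K_z]=2[K_y]$. Finally \eqref{eq:flag}
gives
\[
 [K_y]+(r+1)\sigma+[M]+(r+1)\sigma+[K_z]=0 .
\]
Doubling, we get $8[K_y]+4r\sigma=0$. By \eqref{eq:K} this means $2n\sigma=0$.
\end{proof}

\begin{lemma}\label{lem:severi}
Suppose that $h_y$ is a Severi cubic for general $y$, with $r=3a+2$. If $a=4$
then $k\equiv1\pmod 3$, and if $a=8$ then $k\equiv1\pmod 9$.
\end{lemma}

\begin{proof}
Fix a general pair $(z,y)\in\mathcal P$ and a complement $J$ of $K_y$ in $L_y$.
The Milnor fibre of a form whose critical locus has codimension $c$ is
$(c-2)$-connected \cite{km}. So $\{l\in J:h_y(l)=1\}$ is $a$-connected, and it
receives a map from $S^{a+1}\subset\C^{a/2+1}$ which commutes with the cube
roots of unity. The spaces $\Lambda$ then form a subbundle of the trivial bundle
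$M$ on the lens space $S^{a+1}/(\Z/3)$.

Since $B(l)$ is quadratic in $l$, we have $\Lambda\simeq\omega^{\oplus(k-1)}$,
where $\omega$ is the line bundle of a nontrivial character of $\Z/3$. From
$M/\Lambda\simeq\Lambda^*$ we get $(k-1)(\omega-1)^2=0$ in the $K$-ring of the
lens space, which is $\Z[\omega]/(\omega^3-1,(\omega-1)^{a/2+1})$
\cite[\S2.7]{ati}. Send $\omega$ to $\zeta=e^{2\pi i/3}$. We find that
$(\zeta-1)^{a/2-1}$ divides $k-1$ in $\Z[\zeta]$, where $3$ is a unit times the
square of the prime $\zeta-1$.
\end{proof}

In the next three lemmas we assume that $r\ge3$ and that $h_y$ is reducible for
general $y$. Thus $h_y=\ell_yq_y$, with $\ell_y$ linear and $q_y$ an irreducible
quadratic form. We put
\[
 m=k+2 .
\]

\begin{lemma}\label{lem:sigma}
There is an irreducible cone $\Sigma\supset Z$ of singular points of $X$, of
codimension $m$ in $V$, whose general point $x$ has the following properties.
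\begin{itemize}
\item[(i)] We have $\dim K_x=m$, the tangent space of $\Sigma$ is $N_x$, and
$c_x|_{N_x}=0$. Hence, for $\xi=f''(x)v\in K_x$, the form
$H_\xi=c_x''(v)|_{N_x}$ depends only on $\xi$.
\item[(ii)] A general isotropic $y\in K_x$ satisfies $\rk g''(y)=m-2$ and
$\rk H_y\le n/2-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(z,y)\in\mathcal P$ be general and put $E=T_y/\C y$. For $l\in L_y$ let
$\II(l)$ be the second fundamental form of $Y$ on $E$, normalized by
$\II(l)(\dot y,\dot y)=-\langle\ddot y,l\rangle$. In the notation of
\eqref{eq:B} we have $\II(l)\dot y=\dot l$, so
\begin{equation}\label{eq:mf}
 B(l)\,\II(l)=h_y(l)\,\mathrm{Id}_E .
\end{equation}
In particular $\det\II(l)$ divides a power of $h_y(l)$, and it depends only on
$l$ modulo $K_y$. We first show that
\begin{equation}\label{eq:det}
 \det\II(l)=\mathrm{const}\cdot h_y(l)^{k-1}\det h_z''(Hl),
\end{equation}
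where $H:L_y/K_y\to L_z/K_z$ is the isomorphism given by Lemma \ref{lem:adj}.

Let $g''(y)\xi=z$. Differentiating $g'=0$ twice along $Y$ shows that $\II(z)$ is
induced by $c_y''(\xi)$. By Lemma \ref{lem:lag}, applied to $g$, its radical is
$L_z/\C y$. For $\lambda=c_z'(u)+\kappa$ as in Lemma \ref{lem:adj}(iii) we have
$h_z'(\lambda)\equiv-\beta u$ modulo $T_z$, so that
\[
 \II(l)(\lambda,\lambda)=-2H(u,l)=\beta^{-1}h_z''(Hl)(\lambda,\lambda).
\]
The multiples of such $\lambda$ are dense in $L_z$. Hence $\II(l)$ restricts to
$\beta^{-1}h_z''(Hl)$ on $L_z$.

Let $E_1$ be a complement of $K_z/\C y$ in $E$, and let $\Pi=\II(z+\e l)$. We
have just seen that
\[
 \det(\Pi|_{E_1})=\mathrm{const}\cdot\e^{r+1}\det h_z''(Hl)+O(\e^{r+2}).
\]
On the other hand $\det\Pi=\e^{3k+r-2}\det\II(l)$, and
$\Pi^{-1}=(B(z)+O(\e))/(\e^3h_y(l))$ by \eqref{eq:mf}. The image of $B(z)$ is
$K_z/\C y$, so $B(z)$ is nondegenerate on the $(k-1)$-dimensional space
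$E_1^\perp$. Jacobi's identity
$\det(\Pi|_{E_1})=\det\Pi\cdot\det(\Pi^{-1}|_{E_1^\perp})$ now gives
\eqref{eq:det}.

The Hessian determinant of $x_0(x_1^2+\dots+x_r^2)$ is a multiple of
$x_0^{r-1}(x_1^2+\dots+x_r^2)$. So $q_y$ has multiplicity exactly $k$ in
$\det\II$. By \eqref{eq:mf} the elementary divisors of $\II$ along $q_y=0$ are
$1$ and $q_y$. At a general zero $x\in L_y$ of $q_y$, therefore, $\II(x)$ has
corank $k$ and $B(x)$ has rank $k$.

Let $\tilde\Sigma$ be the irreducible variety of these general pairs $(y,x)$. It
has dimension $n-1$. Let $\Sigma$ be the closure of its image in $V$. It
contains $Z$, because $q_y$ vanishes on $K_y$, and $f'$ vanishes on it by
\eqref{eq:h}. Choose $l_1\in L_y$ with $h_y'(x)l_1=1$. By \eqref{eq:dh},
$y=f''(x)l_1$ is an isotropic vector of $K_x$, and
$\rk f''(x)=\rk B(x)+2=m$.

The image of the differential of $\tilde\Sigma\to V$ contains the hyperplane
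$\ker h_y'(x)$ of $L_y$, and modulo $L_y$ it contains the image of $\II(x)$. So
\[
 \dim\Sigma\ge(n/2-k)+(n/2-2)=n-m=\dim N_x .
\]
By \eqref{eq:tangent} the tangent space of $\Sigma$ lies in $T_x\subset N_x$.
These three spaces are thus equal, which proves (i).

The fibre of $\tilde\Sigma$ over $x$ has dimension $m-1$, so it is dense in the
isotropic cone of $K_x$. For $y$ in this fibre, $\rk g''(y)=k$. For
$t\in\ker h_y'(x)\subset L_y\cap N_x$, formula \eqref{eq:h} shows that
$c_x''(l_1)t$ is a multiple of $y$, and so vanishes on $N_x$. Hence
$\rk H_y\le(n-m)-(n/2-k)=n/2-2$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $x\in\Sigma$ be general and $0\ne\xi\in K_x$. If $\xi$ is not isotropic then
$\rk H_\xi=n-2m$. If $\xi$ is isotropic then $\rk H_\xi\ge n/2-m$.
\end{lemma}

\begin{proof}
If $\xi$ is not isotropic, the radical of $H_\xi$ is $K_\xi$ and has dimension
$m$, by Lemma \ref{lem:adj}(i). Let $\xi$ be isotropic, and choose a general
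isotropic $y\in K_x$. Then $\xi_t=y+t\xi$ is adjacent to $x$ for all $t\ne0$.
Let $R_\xi$ and $R_y$ be the radicals of $H_\xi$ and $H_y$, and let
$C=R_\xi\cap R_y$. Then $x\in C\subset K_{\xi_t}$ for all $t\ne0$. We claim that
\begin{equation}\label{eq:C}
 2\dim C\le m+2 .
\end{equation}

For $u\in C$ the function $|u|^2_{\xi_t}$ is a Laurent polynomial in $t$. If it
is not zero, it equals $4/|y+t\xi|_u^2$ by Lemma \ref{lem:adj}(i), so it is a
monomial. Writing $|u|^2_{\xi_t}=\sum_jt^j\gamma_j(u)$, we see that
$\gamma_i\gamma_j=0$ on $C$ for $i\ne j$. So only one $\gamma_j$ is nonzero, and
the choice $u=x$ shows that
\[
 |u|^2_{\xi_t}=t^{-1}\gamma(u)\qquad(u\in C)
\]
for a fixed quadratic form $\gamma$.

Extend the spaces $K_{\xi_t}$ across $t=0$ to a subbundle $\mathcal K$ of rank
$m$ of the trivial bundle $V$. Then $g''(\xi_t)$ is a section of
$S^2\mathcal K$, of rank $m-2$ at $t=0$. Diagonalizing it over $\C[[t]]$, we see
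that its inverse $|\cdot|^2_{\xi_t}$ is the sum of a form regular at $t=0$ and a
form of rank two. Restrict to $C$, multiply by $t$ and let $t\to0$: this gives
$\rk\gamma\le2$. Since $\gamma$ is the restriction of a nondegenerate form on
the $m$-dimensional space $K_{\xi_1}$, we have $\dim C-2\le m-\dim C$. This is
\eqref{eq:C}.

The subspace $H_y(K_{\xi_1})=H_\xi(K_{\xi_1})$ of $N_x^*$ has dimension
$m-\dim C$ and annihilates $R_\xi+R_y$. Hence
$\dim R_\xi+\dim R_y\le n-2m+2\dim C$, that is,
\[
 \rk H_\xi+\rk H_y\ge n-2\dim C\ge n-m-2 .
\]
Lemma \ref{lem:sigma}(ii) completes the proof.
\end{proof}

We need a standard property of a regular sequence $Q_1,\dots,Q_m$ in a
polynomial ring $\mathcal O$ \cite{mic}.
\begin{itemize}
\item[$(*)$] If $R\in\mathcal O[\mu_1,\dots,\mu_m]$ is homogeneous in $\mu$ and
$R(Q)=0$, then $R$ lies in the ideal generated by the elements
$\mu_aQ_b-\mu_bQ_a$. In particular its coefficients lie in $(Q_1,\dots,Q_m)$.
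\end{itemize}

\begin{lemma}\label{lem:squares}
If moreover $r\ge k+4$, then $f$ is a Clifford quartic form.
\end{lemma}

\begin{proof}
Fix a general $x\in\Sigma$. Write $V=\C x\oplus W\oplus\C^m$, in such a way that
$N_x=\C x\oplus W$ and $f''(x)$ is the standard form on $\C^m$. Let $v=(w,\mu)$
denote a point of $W\oplus\C^m$. Since $c_x$ vanishes on $W$, we can write
$c_x(v)=\sum\mu_iQ_i(v)$ with quadratic forms $Q_i$. Then
\begin{equation}\label{eq:R}
 f(x+v)=\tfrac12\sum_{i=1}^m\big(\mu_i+Q_i(v)\big)^2+R(v),
\end{equation}
where $R$ is a quartic form. The restrictions $\bar Q_i=Q_i|_W$ are the forms
$\frac12H_\xi$, for $\xi$ in a basis of $K_x$.

The differentials of the $\bar Q_i$ are dependent exactly on the union of the
radicals of the $H_\xi$, $\xi\ne0$. By Lemma \ref{lem:rank} this union has
codimension at least
\[
 \min\{\,n-2m-(m-1),\ n/2-m-(m-2)\,\}.
\]
This number is at least $m$, because $r\ge k+4$ means $n/2\ge3m-2$. A component
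of $\{\bar Q=0\}$ of codimension less than $m$ would lie in that union. Hence
$\bar Q_1,\dots,\bar Q_m$ is a regular sequence.

Next we modify the $Q_i$ so as to make $R=0$. Suppose that $R\in(\mu)^j$, where
$0\le j\le4$, and let $R_j$ be its part of degree $j$ in $\mu$. Near $v=0$ the
points with $x+v\in\Sigma$ form a graph $\mu=\mu(w)=O(|w|^2)$, on which $f$ and
$f'$ vanish. The equations $\partial f/\partial\mu_i=0$ show that
$\mu+Q=O(|\partial R/\partial\mu|)$ on this graph. This is $O(|w|^3)$, and it is
also $O(|w|^{j+2})$. Therefore
\[
 \mu=-\bar Q(w)+O(|w|^3),\qquad \sum(\mu_i+Q_i)^2=O(|w|^{j+5}).
\]
The terms of degree $j+4$ in the equation $f=0$ now give $R_j(w,\bar Q(w))=0$.

By $(*)$, $R_j=0$ unless $j\in\{1,2\}$. In these two cases
$R_j=\sum\theta_{ab}\mu_a\bar Q_b$, where $(\theta_{ab})$ is a skew matrix of
linear forms, in $w$ if $j=1$ and in $\mu$ if $j=2$. Put
$\Delta_b=\sum_a\theta_{ab}\mu_a$ and replace $Q_b$ by $Q_b+\Delta_b$. This
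changes neither $\sum\mu_bQ_b$ nor $\bar Q_b$, and it replaces $R$ by
\[
 R-\sum\Delta_bQ_b-\tfrac12\sum\Delta_b^2\in(\mu)^{j+1}.
\]
By induction we reach $R=0$. Homogenizing \eqref{eq:R}, we obtain
$f=\frac12\sum P_i^2$ with quadratic forms $P_i$ on $V$ which vanish on
$\Sigma$. They form a regular sequence, since their restrictions to $W$ do.

As $Z\subset\Sigma$, the sextic $P_i\circ g'$ vanishes on $X_*$. So
$P_i\circ g'=g\,P_i^*$ for a quadratic form $P_i^*$ on $V^*$. From
\eqref{eq:basic} and its analogue for $g$ we deduce
\[
 g=\tfrac12\sum(P_i^*)^2,\qquad P_i^*\circ f'=f\,P_i .
\]
Let $S_i$ and $S_i^*$ be the Hessians of $P_i$ and $P_i^*$. The identity
$g'(f'(v))=f(v)^2v$ becomes
\[
 \sum_{i,j}P_i(v)P_j(v)\,\big(S_i^*S_j-\tfrac12\delta_{ij}\big)v=0\qquad(v\in V).
\]
Each coordinate of the left hand side is a quadratic expression in the $P_i$
with linear coefficients. By $(*)$ these coefficients vanish. Thus
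$S_i^*S_j+S_j^*S_i=\delta_{ij}\,\mathrm{Id}$. In particular
$S_i^*=\frac12S_i^{-1}$, and $f$ is a Clifford quartic form.
\end{proof}

It remains to deal with reducible quartics.

\begin{lemma}\label{lem:red}
A reducible EKP-homaloidal quartic $f$ in $n>28$ variables is a Clifford quartic
form.
\end{lemma}

\begin{proof}
The square of a nondegenerate quadratic form is a Clifford quartic form with
$m=1$. We show that otherwise $f$ is a product of two nondegenerate quadratic
forms in independent variables. Both $f$ and $g$ are reducible. Neither is a
cone, so each has an irreducible factor which is not linear. By
\eqref{eq:basic}, every factor of $g$ pulls back under $f'$ to a product of
factors of $f$, and conversely. By parity of degrees, $f$ has a linear factor if
and only if $g$ has one.

Suppose that $f$ has a linear factor $\ell$. Let $p$ and $p_*$ be the nonlinear
irreducible factors of $f$ and $g$. The cubic $\ell\circ g'$ is a product of
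factors of $g$, and its pullback $\ell f^2$ contains $p$ with exponent $2$. If
$p_*$ were the only irreducible factor of $g$ whose pullback contains $p$, this
exponent would be a multiple of $3$. So $g$ has a linear factor $v\in V$ such
that $p$ divides $v\circ f'=\partial_vf$. Then $\partial_vp=0$. Since
$\partial_vf$ is a product of factors of $f$, exactly one of the distinct linear
factors of $f$ is nonzero at $v$. Hence $f=x_0^jf_1(x_1,\dots,x_{n-1})$ with
$j\in\{1,2\}$, and $f_1$ is EKP-homaloidal. As $n>28$, it is not a Severi cubic,
and $f$ has the required shape.

Suppose now that $f=q_1q_2$ and $g=q_1^*q_2^*$ have no linear factor. Up to a
constant, $q_1^*\circ f'=q_1^eq_2^{3-e}$ and $q_2^*\circ f'=q_1^{3-e}q_2^e$. The
pullback $q_1f^4$ of $q_1\circ g'$ is not a cube, so $e\in\{1,2\}$. After
renumbering and rescaling the $q_i^*$, we may take $e=1$ and the constants equal
to $1$. If $A_i$ and $B_i$ are the Hessians of $q_i$ and $q_i^*$, then
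\eqref{eq:basic} reads
\[
 (q_1B_1+q_2B_2)(q_2A_1+q_1A_2)\,x=q_1q_2\,x .
\]
By $(*)$, $B_1A_2=B_2A_1=0$ and $B_1A_1+B_2A_2=\mathrm{Id}$. Transposing gives
$A_2B_1=A_1B_2=0$, and therefore $V=\ker A_1\oplus\ker A_2$.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:red} we may assume that $f$ is irreducible, and then $k\ge1$
by Lemma \ref{lem:gauss}(iv). Since $n>56$ and $n\ne64$, Lemma \ref{lem:div}
gives the following lower bounds.
\[
\begin{array}{c|cccccc}
 k & \le8 & 9,10 & 11,12 & 13,14 & 15,\dots,18 & \ge19\\ \hline
 n\ge & 57 & 72 & 80 & 96 & 128 & 2^{\lfloor (k-3)/2\rfloor}
\end{array}
\]
In every case $n\ge6k+8$, that is, $r\ge k+4$. If $h_y$ is reducible for general
$y$, Lemma \ref{lem:squares} applies.

Otherwise $h_y$ is a Severi cubic, $n=4k+6a+4$ and $k\le3a-2$. For $a\le2$ this
gives $n\le32$. For $a\ge4$, Lemma \ref{lem:severi} and the inequality $n>56$
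leave only
\[
 (a,k,n)=(4,10,68),\quad(8,10,92),\quad(8,19,128).
\]
All three contradict Lemma \ref{lem:div}.
\end{proof}

\begin{remark}
For $n=64$ the same argument shows that an exception would be irreducible, with
$10\le k\le16$. We know of no such quartic.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
(i) This quartic is EKP-homaloidal by \cite[Proposition 3.9]{ekp}, and its
singular locus has codimension $11$ in $\C^{56}$ \cite{lm}. A sum of $m$ squares
of quadratic forms is singular in codimension at most $m$. A Clifford structure
would thus provide ten anticommuting involutions of $\C^{56}$, which is
impossible because $32$ does not divide $56$.

(ii) We may assume $F\ne-|x|^4$. On the part of the unit sphere where $|F|<1$,
the function $\theta=\frac14\arccos F$ has gradient of length one, so its
gradient lines are arcs of great circles. On the plane spanned by such an arc,
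$\nabla F$ is tangent to the plane and $F=\rho^4\cos4\theta$ in polar
coordinates. There $f=|x|^4-F$ equals $8s^2t^2$ in orthonormal coordinates
$s,t$. It follows that $f(\nabla f)=2^{10}f^3$ and
$\nabla f(\nabla f)=2^{10}f^2x$ on an open subset of $\R^n$, hence everywhere.
So $f_*=2^{-10}f$.

(iii) This quartic $f$ is invariant under $SO_5$. Every real skew matrix is
conjugate to one of the form $s\,e_1\wedge e_2+t\,e_3\wedge e_4$. The plane of
these matrices is the fixed space of a maximal torus, so $\nabla f$ is tangent
to it, and on it $f=s^2t^2$. As in (ii), $f$ is EKP-homaloidal. (It belongs to
the isoparametric family with multiplicities $(2,2)$; see \cite{gt} for such
sums of squares.) It is irreducible, because its factors are invariant and the
only invariant of degree one or two is $s^2+t^2$, up to a scalar.

Let $G$ be a connected group for which $f$ is a relative invariant. The cone of
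matrices of rank at most two has codimension three, $f'$ vanishes on it, and
$f''(e_1\wedge e_2)$ has rank three. So this cone is a component of the singular
locus, it is preserved by $G$, and $G$ lies in the image of $GL_5$. The Pfaffian
map to $\C^5$ is equivariant and dominant, so $G\subset\C^*\cdot SO_5$. Then
$(s^2+t^2)^2/f$ is a nonconstant invariant, and $G$ has no open orbit. Finally,
a Clifford quartic form in ten variables has $m\le4$, because four anticommuting
involutions would force $4\mid n$. By \cite{ks}, those with $m\le4$ are relative
invariants of prehomogeneous vector spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
We adapt the midpoint argument known from Wang's theorem on the Jacobian problem
for quadratic maps \cite{wan}. Let $U=\{f\ne0\}$. Suppose that $x\in U$,
$f'(x)=f'(x_1)$ and $x_1\ne\pm x$. Then $u=x+x_1$ and $v=x-x_1$ are nonzero and
satisfy $f''(u)v=f''(v)u=0$. The hypothesis gives $f(u)=f(v)=0$. The mixed terms
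of $f(u+v)$ vanish as well, so $f(2x)=0$, a contradiction.

By homogeneity it follows that $\phi=f'/f$ is injective on $U$. It is also
\'etale, since its Jacobian is $-\det f''/(2f^n)$. So $\phi$ is an isomorphism
of $U$ onto an affine open cone in $V^*$, whose complement is a hypersurface.
The units on $U$ are the constant multiples of the powers of $f$. Hence this
hypersurface is irreducible, and its equation $g$ satisfies
$g\circ\phi=\mathrm{const}\cdot f^{\pm1}$. Comparing degrees, we find that $g$ is
a cubic and that $g\circ\phi=\mathrm{const}/f$. Thus $f_*$ is a polynomial, and
the last assertion follows from \cite{cs}.
\end{proof}

\end{document}
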